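\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=3cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\EE}{\mathcal E}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\LL}{\mathfrak L}
\newcommand{\VV}{\mathcal V}
\newcommand{\DD}{\mathcal D}
\newcommand{\mean}[1]{\langle #1\rangle}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\dive}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Sharp convergence rates for eigenfunctions of Aharonov--Bohm operators with colliding poles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider Dirichlet Aharonov--Bohm operators in a planar domain, with finitely many poles tending to an interior point. We find the exact asymptotics of the energy distance between perturbed and limit eigenfunctions, with no assumption on the circulations, on the multiplicity of the eigenvalue, or on the trajectories of the poles. The leading constants are computed; for a single pole they do not depend on the direction of motion.
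\end{abstract}

\section{Introduction}

Fix $\kappa_1,\dots,\kappa_N\in\R$ and identify $\R^2$ with $\C$, writing $z=re^{it}$. To a configuration $a=(a_1,\dots,a_N)\in\C^N$ we associate the Aharonov--Bohm vector potential
\[
A_a(z)=\sum_{j=1}^N\kappa_j\nabla\arg(z-a_j),
\]
with circulation $\kappa_j$ at the pole $a_j$. The poles may coincide. We set $|a|=\max_j|a_j|$ and $\kappa=\sum_j\kappa_j$, so that $A_0=\kappa\nabla\arg z$. Adding an integer to some $\kappa_j$ is a change of gauge, hence we may assume $\kappa\in[0,1)$. A point $b$ is an \emph{effective pole} of $a$ if $\sum_{a_j=b}\kappa_j\notin\Z$. A configuration without effective poles is called \emph{trivial}, since its potential can be gauged away. This can only happen if $\kappa=0$.

Let $\Omega\subset\C$ be a bounded connected open set containing $0$. We are concerned with the problem
\begin{equation}\label{eq:Ea}\tag{$E_a$}
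H_au:=(i\nabla+A_a)^2u=\lambda u\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega .
\end{equation}
For an open set $O$, let $H^{1,a}(O)$ be the space of those $u\in L^2(O)\cap H^1_{\rm loc}(O\setminus\{a_1,\dots,a_N\})$ for which $(i\nabla+A_a)u\in L^2(O)$. Let $H^{1,a}_0(O)$ be the closure of $C_c^\infty(O\setminus\{a_1,\dots,a_N\})$ in this space. Problem \eqref{eq:Ea} is understood weakly in $H^{1,a}_0(\Omega)$, and its eigenvalues, counted with multiplicity, are denoted by $\lambda_1^a\le\lambda_2^a\le\cdots$.

The dependence of the spectrum on $a$ has been studied in connection with spectral minimal partitions \cite{HHO}. The eigenvalues are continuous in $a$ \cite{BNNT,Lena}, and their variation for one pole of circulation $\frac12$ is determined in \cite{AF15,AF16}. In that setting, Abatangelo and Felli \cite{AF17} found the rate of convergence of eigenfunctions. Suppose that the limit eigenvalue is simple and that its normalized eigenfunction $\varphi_0$ behaves at $0$ like $r^{k/2}e^{it/2}(\beta_1\cos\frac{kt}2+\beta_2\sin\frac{kt}2)$. Their theorem states that, as $a=|a|p\to0$ with $p$ fixed,
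\begin{equation}\label{eq:AF}
|a|^{-k}\big\|(i\nabla+A_a)\varphi_a-e^{i\Theta_a}(i\nabla+A_0)\varphi_0\big\|_{L^2(\Omega)}^2\to(|\beta_1|^2+|\beta_2|^2)\LL_p .
\end{equation}
Here $\varphi_a$ is a suitably normalized eigenfunction, $\Theta_a$ is the phase \eqref{eq:Theta} below, and $\LL_p>0$ is an implicit constant, shown to be continuous, even and periodic in $\arg p$.

This was extended to one pole of any non-integer circulation by Abatangelo, Felli, Noris and Nys \cite{AFNN}. Felli, Noris, Ognibene and Siclari \cite{FNOS} carried out the blow-up analysis for an odd number of half-integer poles. The most general version of \eqref{eq:AF} known to us is due to Felli, Noris and Siclari \cite{FNS}. It allows several poles under three hypotheses: the limit eigenvalue is simple, $a=|a|p$ with $p$ fixed, and the total circulation is not an integer. The last one provides a Hardy inequality at infinity, and it excludes any even number of half-integer poles. For integer total circulation, the sharp rates known to us concern eigenvalues and two half-integer poles \cite{AFHL,AFL17,AFL20,FNOS}. The splitting of a double eigenvalue under the motion of one pole is studied in \cite{AF24}.

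In this paper we remove all three hypotheses, compute the constants, and estimate the remainder. Let $\lambda_0$ be an eigenvalue of $(E_0)$, with eigenspace $\VV_0$ of any dimension $m$. Let $\VV_a$ be the span of the eigenfunctions of the $m$ eigenvalues of \eqref{eq:Ea} which tend to $\lambda_0$ as $a\to0$. Define
\begin{equation}\label{eq:Theta}
\Gamma_a=\bigcup_{j=1}^N[0,a_j],\qquad \Theta_a(z)=\sum_{j=1}^N\kappa_j\Arg\Big(1-\frac{a_j}z\Big),
\end{equation}
where $\Arg$ is the principal argument. In $\C\setminus\Gamma_a$ the function $\Theta_a$ is smooth and $\nabla\Theta_a=A_a-A_0$. For $\varphi\in\VV_0$, let $T_a\varphi$ be the $L^2$-orthogonal projection of $e^{i\Theta_a}\varphi$ onto $\VV_a$, and put
\[
\EE_a(\varphi)=\big\|(i\nabla+A_a)T_a\varphi-e^{i\Theta_a}(i\nabla+A_0)\varphi\big\|^2_{L^2(\Omega)} .
\]
The eigenfunction $\varphi_a$ in \eqref{eq:AF} is $T_a\varphi_0/\|T_a\varphi_0\|_{L^2}$, and we shall see that this normalization has no effect on the results. Since $\EE_a=0$ if $a$ is trivial or zero, the limit $a\to0$ is always taken over nontrivial $a\ne0$, with no other restriction.

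Let $\psi_n=r^{|n-\kappa|}e^{int}$ for $n\in\Z$, and $\mu=\min\{\kappa,1-\kappa\}$. Put
\[
\delta_a=\begin{cases}|a|^{2\mu},&\kappa\neq0,\\ 1/|\log|a||,&\kappa=0,\end{cases}
\qquad
\gamma=\begin{cases}1,&\kappa\in\{0,\frac12\},\\ \min\{2\mu,1-2\mu\},&\text{otherwise}.\end{cases}
\]
Thus $\gamma$ is the least gap between distinct values of $|n-\kappa|$. Near $0$, every $\varphi\in\VV_0\setminus\{0\}$ is a nonzero series in the functions $J_{|n-\kappa|}(\sqrt{\lambda_0}\,r)e^{int}$, by separation of variables and unique continuation (see also \cite{FFT}). It therefore has an \emph{order} $\nu\geq0$ and a \emph{leading term} $h\not\equiv0$:
\begin{equation}\label{eq:lead}
h=\sum_{|n-\kappa|=\nu}c_n\psi_n,\qquad |\varphi-h|+r|\nabla(\varphi-h)|=O(r^{\nu+\gamma})\quad\text{as }r\to0 .
\end{equation}
We have $\nu=0$ exactly when $\kappa=0$ and $\varphi(0)\ne0$.

The constants come from a problem in the whole plane. By a \emph{datum} we mean a finite linear combination $\varphi$ of elements of $\VV_0$ and of functions $\psi_n$; if elements of $\VV_0$ occur, $|a|$ is taken small. For nontrivial $a$ there is a unique function $w=w_a[\varphi]$ such that
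\begin{equation}\label{eq:w}
\begin{cases}
H_0w=0\quad\text{in }\C\setminus\Gamma_a,\\
H_a\big(e^{i\Theta_a}(\varphi+w)\big)=e^{i\Theta_a}H_0\varphi\quad\text{near $\Gamma_a$, in the weak $H^{1,a}$ sense},\\
\LL_a(\varphi):=\int_{\C\setminus\Gamma_a}|(i\nabla+A_0)w|^2<\infty .
\end{cases}
\end{equation}
For trivial $a$ we set $\LL_a=0$. If $\kappa=0$ and $a$ is nontrivial, there is also a unique $G_a$ such that $e^{i\Theta_a}G_a\in H^{1,a}_{\rm loc}(\C)$ and
\begin{equation}\label{eq:G}
H_a(e^{i\Theta_a}G_a)=0\quad\text{in }\C,\qquad G_a(z)=\log\frac{|z|}{\capa(a)}+o(1)\quad\text{as }z\to\infty,
\end{equation}
for some number $\capa(a)>0$, which we call the \emph{capacity} of $a$. It satisfies $\capa(a)\le|a|$, and it is comparable to $|a|$ as long as $a/|a|$ stays away from the trivial configurations. These facts are proved in Section \ref{sec:profile}.

Our main result is the following.

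\begin{theorem}\label{t:main}
Let $\varphi\in\VV_0\setminus\{0\}$ have order $\nu$ and leading term $h$.
\begin{enumerate}[\rm(i)]
\item If $\nu>0$, then
\[
|a|^{-2\nu}\EE_a(\varphi)=\LL_{a/|a|}(h)+O(\delta_a+|a|^\gamma)\quad\text{as }a\to0 .
\]
The function $p\mapsto\LL_p(h)$ is continuous on $\{p\in\C^N:|p|=1\}$. It is positive at $p$ if and only if $p$ has an effective pole different from $0$.
\item If $\nu=0$, then
\[
\EE_a(\varphi)=\frac{2\pi|\varphi(0)|^2}{|\log\capa(a)|}\,\big(1+O(\delta_a)\big)\quad\text{as }a\to0 .
\]
\end{enumerate}
\end{theorem}

Propositions \ref{p:explicit} and \ref{p:cap} express $\LL_p(h)$ and $\capa(a)$, for every configuration, through integrals of hypergeometric type. In the two most studied cases we obtain closed formulas.

\begin{theorem}\label{t:const}
Let $h$ be as in \eqref{eq:lead} with $\nu>0$, and let $|p|=1$.
\begin{enumerate}[\rm(i)]
\item If $N=1$ and $\kappa\in(0,1)$, then
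\[
\LL_p(h)=2\sin(\pi\kappa)\,\frac{\Gamma(\nu)\,\Gamma(\nu+1)}{\Gamma(\nu+\kappa)\,\Gamma(\nu+1-\kappa)}\sum_n|c_n|^2 .
\]
\item If $N=2$, $\kappa_1=-\kappa_2=\frac12$ and $p_1=-p_2$, then
\[
\LL_p(h)=\frac{2\pi\nu}{4^{\nu-1}}\binom{\nu-1}{\lfloor(\nu-1)/2\rfloor}^{2}\sum_n|c_n|^2 .
\]
\end{enumerate}
\end{theorem}

In particular, the constant in \eqref{eq:AF} does not depend on $p$. Indeed, in that case $\sum_n|c_n|^2=\frac12(|\beta_1|^2+|\beta_2|^2)$, so that
\[
\LL_p=\frac{k\pi}{2^{2k-1}}\binom{k-1}{(k-1)/2}^{2}.
\]
Moreover, \eqref{eq:AF} holds along any path, with an error $O(|a|)$. For $p$ tangent to a nodal line of $\varphi_0$, the value of $\LL_p$ can also be deduced from the computations in \cite{AFL20}.

Theorem \ref{t:main} leaves two questions open. First, part (i) only gives an upper bound when $a/|a|$ tends to a zero of $\LL_p(h)$, which happens when the poles gather in smaller clusters of integer circulation. Second, if $m>1$, an eigenfunction of \eqref{eq:Ea} has the form $T_a\varphi$ with $\varphi$ depending on $a$, so that uniformity in $\varphi$ is needed. The next theorem covers both situations. It gives an exact equivalent of $\EE_a(\varphi)$ which depends only on $a$ and on the values of $\varphi$ near $\Gamma_a$, although in general it does not reduce to a power of $|a|$. With $w=w_a[\varphi]$ and $D_R=\{|z|<R\}$, set
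\begin{equation}\label{eq:Q}
v=\begin{cases}w,&\kappa\ne0,\\[2pt] w-\dfrac{w(\infty)}{|\log\capa(a)|}\,G_a,&\kappa=0,\end{cases}
\qquad
\QQ_a(\varphi)=\int_{D_1\setminus\Gamma_a}|(i\nabla+A_0)v|^2 .
\end{equation}

\begin{theorem}\label{t:unif}
There is $C>0$ such that, for every nontrivial $a\neq0$ with $|a|$ small, $T_a:\VV_0\to\VV_a$ is an isomorphism and
\begin{equation}\label{eq:unif}
|\EE_a(\varphi)-\QQ_a(\varphi)|+\|T_a\varphi-e^{i\Theta_a}\varphi\|^2_{L^2(\Omega)}\le C\delta_a\QQ_a(\varphi)\quad\text{for all }\varphi\in\VV_0 .
\end{equation}
If $\|\varphi\|_{L^2}=1$, this remains true when $T_a\varphi$ is replaced by $T_a\varphi/\|T_a\varphi\|_{L^2}$, both here and in the definition of $\EE_a$. Furthermore, uniformly in $\varphi,\phi\in\VV_0$,
\begin{equation}\label{eq:pyth}
\big\|(i\nabla+A_a)T_a\varphi-e^{i\Theta_a}(i\nabla+A_0)\phi\big\|^2_{L^2(\Omega)}
=\big(1+O(\delta_a^{1/2})\big)\big(\QQ_a(\varphi)+\lambda_0\|\varphi-\phi\|^2_{L^2(\Omega)}\big).
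\end{equation}
\end{theorem}

By \eqref{eq:pyth}, $\EE_a(\varphi)$ is asymptotic to the squared energy distance of $T_a\varphi$ from the whole limit eigenspace. The eigenvalues of the Hermitian form $\EE_a$ thus measure how fast $\VV_a$ converges to $\VV_0$. To describe them, we filter $\VV_0$ by the order of vanishing, as in \cite{ALM,AF24}. This gives an orthonormal basis $\varphi_1,\dots,\varphi_m$ with orders $\nu_1\le\dots\le\nu_m$ and linearly independent leading terms $h_1,\dots,h_m$. We use the same symbol for a quadratic form and for the associated sesquilinear form.

\begin{corollary}\label{c:mult}
Let $s_l=|a|^{\nu_l}$ if $\nu_l>0$, and $s_l=|\log|a||^{-1/2}$ if $\nu_l=0$. Suppose that $a\to0$ and $a/|a|\to p$, where $p$ has an effective pole different from $0$. Then
\[
\frac{\EE_a(\varphi_j,\varphi_l)}{s_js_l}\to\LL_p(h_j,h_l)+2\pi\varphi_j(0)\overline{\varphi_l(0)},
\]
and the limit matrix is positive definite. Consequently, the $l$-th largest eigenvalue of $\EE_a$ is comparable to $s_l^2$.
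\end{corollary}

Section \ref{sec:prel} collects the notation and some inequalities which are uniform in $a$. In Section \ref{sec:profile} we solve \eqref{eq:w}, estimate its solution, and prove Theorem \ref{t:const}. The remaining statements are proved in Section \ref{sec:rate}. The description of the limit profile by a crack problem appears in \cite{AF17}, and correcting the limit eigenfunction by the solution of such a problem is the method of \cite{FNOS,FNS}. We take the correction in the whole plane rather than in $\Omega$, which makes a blow-up argument unnecessary. For $\kappa=0$, the Hardy inequality is replaced by Lemma \ref{l:bounds}. The function $G_a$ also occurs in the low energy resolvent expansion of Christiansen, Datchev and Yang \cite{CDY}, and the use of holomorphic functions to describe zero modes goes back to Aharonov and Casher \cite{AC}.

\section{Preliminaries and known facts}\label{sec:prel}

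We write $\eps=|a|$, $\delta=\delta_a$ and $\nabla_a=\nabla-iA_a$, so that $i\nabla+A_a=i\nabla_a$. The $L^2$ product and norm are $(\cdot,\cdot)$ and $\|\cdot\|$, with the domain as a subscript when needed. Functions which jump across $\Gamma_a$ are always differentiated in the complement of $\Gamma_a$. Constants $C$ do not depend on $a$ unless this is indicated.

Fix $r_0\in(0,\frac12)$ with $\overline{D_{2r_0}}\subset\Omega$, and a cut-off function $\zeta\in C_c^\infty(D_{2r_0})$ equal to $1$ on $D_{r_0}$. Let $\chi(z)=\chi_1(z/\eps)$, where $\chi_1\in C_c^\infty(D_4)$ is a cut-off function equal to $1$ on $D_2$. Whenever $\Omega$ or $\QQ_a$ is involved, $\eps$ is assumed to be small.

For $u\in H^{1,a}(O)$, the diamagnetic inequality gives $|u|\in H^1(O)$ and $|\nabla|u||\le|\nabla_au|$. The truncations $u\min\{1,M/|u|\}$ converge to $u$ in energy as $M\to\infty$. A bounded function can be multiplied by logarithmic cut-offs, at the poles and at infinity, with an arbitrarily small error in energy. Hence compactly supported elements of $H^{1,a}(O)$ belong to $H^{1,a}_0(O)$. For the same reason, $e^{-i\Theta_a}C_c^\infty(\C\setminus\{a_1,\dots,a_N\})$ is dense, with respect to $\|\nabla_0\cdot\|$, in
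\[
\DD_a=\big\{e^{-i\Theta_a}u:\ u\in H^{1,a}_{\rm loc}(\C),\ \nabla_au\in L^2(\C)\big\}.
\]
Note that $\nabla_0(e^{-i\Theta_a}u)=e^{-i\Theta_a}\nabla_au$.

If a circle $\Sigma$ of radius $R$ avoids the poles and encloses the total circulation $s$, then Fourier series give, as in \cite{LW},
\begin{equation}\label{eq:circle}
\int_\Sigma|\nabla_au|^2\ge\frac{\operatorname{dist}(s,\Z)^2}{R^2}\int_\Sigma|u|^2 .
\end{equation}
Let $a$ be nontrivial. We use \eqref{eq:circle} in a small annulus around an effective pole, and then the Poincar\'e inequality for $|u|$, to obtain
\begin{equation}\label{eq:local}
\|g\|_{D_R}\le C(a,R)\|\nabla_0g\|\quad\text{for all }g\in\DD_a .
\end{equation}
Thus $\DD_a$ is a Hilbert space. The same annulus serves for all nearby configurations, so $C(a,R)$ is locally uniform in $a$.

If $\kappa=0$, let $\mean g$ denote the mean of $g$ over $\partial D_{2\eps}$. If $\kappa\neq0$, let $\mean g=0$. Integration along rays shows that
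\begin{equation}\label{eq:mean}
2\pi|\mean g|^2\le\log\frac R{2\eps}\,\|\nabla_0g\|^2\quad\text{if $g$ vanishes outside $D_R$, $R>2\eps$}.
\end{equation}
Since the cracks are radial, they do not affect the Poincar\'e inequality.

\begin{lemma}\label{l:poin}
If $g\in H^1_{\rm loc}(D_{4\eps}\setminus\Gamma_a)$, then $\|g-\mean g\|_{D_{4\eps}}\le C\eps\|\nabla_0g\|_{D_{4\eps}}$.
\end{lemma}

\begin{proof}
By scaling, let $\eps=1$. On the annulus $\{1<r<4\}$ the bound follows from \eqref{eq:circle} for $\nabla_0$ if $\kappa\ne0$, and from the usual Poincar\'e inequality if $\kappa=0$. For a function of one variable we have $|f(r)-f(s)|^2\le|\log(r/s)|\int_0^4|f'|^2\rho\,d\rho$, whence
\[
\int_0^1|f|^2r\,dr\le C\int_1^4|f|^2r\,dr+C\int_0^4|f'|^2r\,dr .
\]
We apply this to $g-\mean g$ on almost every ray and integrate in $t$, using $|\partial_rg|\le|\nabla_0g|$.
\end{proof}

We shall often meet functions which, for $r\ge2\eps$, have the form
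\begin{equation}\label{eq:series}
y=\alpha\log r+\sum_{n\ne\kappa}y_n\Big(\frac{2\eps}r\Big)^{|n-\kappa|}e^{int},\qquad\text{with $\alpha=0$ if $\kappa\ne0$}.
\end{equation}
Their energy in an annulus $D_{R'}\setminus D_R$, with $R\ge2\eps$, equals
\begin{equation}\label{eq:energy}
2\pi|\alpha|^2\log\frac{R'}R+2\pi\sum_{n\ne\kappa}|n-\kappa|\,|y_n|^2\Big[\Big(\frac{2\eps}R\Big)^{2|n-\kappa|}-\Big(\frac{2\eps}{R'}\Big)^{2|n-\kappa|}\Big].
\end{equation}

\begin{lemma}\label{l:ext}
\begin{enumerate}[\rm(i)]
\item If $y\in H^1_{\rm loc}(\C\setminus\Gamma_a)$ satisfies \eqref{eq:series}, then
\[
\|y\|^2_{D_1}+\|\nabla_0y\|^2_{D_1\setminus D_{r_0}}\le C\delta\|\nabla_0y\|_{D_1}^2 .
\]
\item If $H_0y=0$ in $\Omega\setminus\Gamma_a$ and $(1-\zeta)y\in H^1_0(\Omega)$, then $\|y\|_\Omega^2\le C\delta\|\nabla_0y\|_\Omega^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{eq:energy}, the number $B=|\alpha|^2|\log\eps|+\sum|n-\kappa||y_n|^2$ is comparable to $\|\nabla_0y\|^2_{D_1\setminus D_{2\eps}}$. Let $s=\mu$ if $\kappa\ne0$ and $s=\frac12$ if $\kappa=0$. All exponents $|n-\kappa|$ in \eqref{eq:series} are at least $s$, and $s\le\frac12$. Hence
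\[
\|y\|^2_{D_1\setminus D_{2\eps}}+\|\nabla_0y\|^2_{D_1\setminus D_{r_0}}+\eps^2|\mean y|^2\le C(|\alpha|^2+\eps^{2s}B)\le C\delta B .
\]
Lemma \ref{l:poin} gives the remaining bound on $\|y\|_{D_{2\eps}}$.

(ii) Let $\hat y$ equal $y$ in $D_{2\eps}$, and let it be given outside $D_{2\eps}$ by the series \eqref{eq:series} with the same trace. The trace theorem in $D_{4\eps}\setminus D_{2\eps}$ and Lemma \ref{l:poin} give $\sum|n-\kappa||y_n|^2\le C\|\nabla_0y\|_\Omega^2$. Applying \eqref{eq:mean} to the zero extension of $y$, we get the same bound for $|\alpha|^2|\log\eps|$. Thus $\|\nabla_0\hat y\|_{D_1}\le C\|\nabla_0y\|_\Omega$. The function $y-\zeta\hat y$ vanishes in $D_{2\eps}$, belongs to $H^1_0(\Omega\setminus\overline{D_{2\eps}})$, and satisfies
\[
H_0(y-\zeta\hat y)=2\nabla\zeta\cdot\nabla_0\hat y+\hat y\Delta\zeta\quad\text{in }\Omega\setminus\overline{D_{2\eps}} .
\]
By the diamagnetic and Poincar\'e inequalities in $\Omega$, its $L^2$ norm is at most $C$ times that of the right hand side. We conclude by applying (i) to $\hat y$.
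\end{proof}

The next lemma is due to L\'ena \cite[Theorem 1.2]{Lena}. We recall the argument, which needs no regularity of $\partial\Omega$. Let $X_a=e^{-i\Theta_a}H^{1,a}_0(\Omega)$.

\begin{lemma}\label{l:spec}
For every $n$, $\lambda_n^a\to\lambda_n^0$ as $a\to0$.
\end{lemma}

\begin{proof}
The $\lambda_n^a$ are the min-max values of $\|\nabla_0g\|^2/\|g\|^2$ on $X_a$. Each element of $C_c^\infty(\Omega\setminus\{0\})$ lies in $X_a$ for small $a$, so $\limsup\lambda_n^a\le\lambda_n^0$. Conversely, let $g_a\in X_a$ have bounded energy along a sequence $a\to0$. Then $|g_a|$ is bounded in $H^1_0(\Omega)$, hence in $L^4$, and $g_a$ is bounded in $H^1$ away from $0$. A subsequence therefore converges in $L^2(\Omega)$ to some $g\in H^{1,0}_0(\Omega)$, with $\|\nabla_0g\|\le\liminf\|\nabla_0g_a\|$. Applied to the span of the first $n$ eigenfunctions, this gives $\liminf\lambda_n^a\ge\lambda_n^0$.
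\end{proof}

\section{Characterization and computation of the limit profile}\label{sec:profile}

\subsection{Variational construction and uniform bounds}

Let $a\neq0$ be nontrivial, let $\varphi$ be a datum, and put $f=H_0(\chi\varphi)$. By \eqref{eq:local} there is a unique $g\in\DD_a$ such that
\begin{equation}\label{eq:g}
(\nabla_0g,\nabla_0\eta)=(f,\eta)\quad\text{for all }\eta\in\DD_a .
\end{equation}
Then $w=g-\chi\varphi$ solves \eqref{eq:w}. The difference of two solutions of \eqref{eq:w} lies in $\DD_a$ and is orthogonal to a dense subspace, so $w$ is unique. By separation of variables, $w-\mean w$ has the form \eqref{eq:series} with $\alpha=0$. In particular $w(\infty)=\mean w$. Uniqueness also gives the scaling law
\begin{equation}\label{eq:scal}
\LL_a(\varphi)=\LL_{a/\eps}\big(\varphi(\eps\,\cdot)\big).
\end{equation}

Suppose now that $\kappa=0$, so that $\nabla_0=\nabla$. By \eqref{eq:local} and Lemma \ref{l:poin}, the mean is a bounded functional on $\DD_a$. Hence there is $K\in\DD_a$ with $(\nabla\eta,\nabla K)=2\pi\mean\eta$ for all $\eta\in\DD_a$. The number $\Lambda=\Lambda_a:=\mean K$ is invariant under dilations of $a$, and
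\begin{equation}\label{eq:K}
\|\nabla K\|^2=2\pi\Lambda,\qquad 2\pi|\mean\eta|^2\le\Lambda\|\nabla\eta\|^2\quad\text{for all }\eta\in\DD_a .
\end{equation}
For compactly supported $\eta$ we have $(\nabla\eta,\nabla\log^+\frac r{2\eps})=-2\pi\mean\eta$. Also, $K-\Lambda$ has the form \eqref{eq:series} with $\alpha=0$. Therefore
\[
G_a=K+\log^+\frac r{2\eps}\quad\text{solves \eqref{eq:G}, with}\quad \ell:=\log\frac1{\capa(a)}=\Lambda+\log\frac1{2\eps}.
\]
Uniqueness follows as for $w$. Note that, for every $\kappa$, the function $v$ in \eqref{eq:Q} has the form \eqref{eq:series}.

The mean of $G_a$ over $\partial D_r$ is $\log r+\ell$ for all $r>\eps$. Thus the energy of $K$ in $D_{2\eps}\setminus D_\eps$ is at least $2\pi\log2$. This gives $\Lambda\ge\log 2$, that is, $\capa(a)\le|a|$. For small $\eps$ it follows that
\begin{equation}\label{eq:ell}
\max\{\Lambda,|\log\eps|\}\le\ell\le C\Lambda|\log\eps| .
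\end{equation}
By the local uniformity of \eqref{eq:local}, $\Lambda_a$ is bounded when $a/|a|$ ranges over a compact set of nontrivial configurations. In that case $\capa(a)$ is comparable to $|a|$. Finally, $\nabla K$ and $\nabla\log^+\frac r{2\eps}$ are orthogonal on every disk centered at $0$. By \eqref{eq:energy},
\begin{equation}\label{eq:Genergy}
0\le2\pi(\ell+\log R)-\|\nabla G_a\|^2_{D_R}=\|\nabla K\|^2_{\C\setminus D_R}\le2\pi\Lambda\Big(\frac{2\eps}R\Big)^2\quad\text{for }R\ge2\eps .
\end{equation}

We measure the size of a datum by
\[
S(\varphi)=\|\varphi\|_{L^\infty}+\eps^2\|H_0\varphi\|_{L^\infty}+
\begin{cases}\|\nabla_0\varphi\|_{L^2},&\kappa\ne0,\\ \eps\|\nabla\varphi\|_{L^\infty},&\kappa=0,\end{cases}
\]
all norms being taken on $D_{4\eps}$. Data are smooth near $0$ when $\kappa=0$. The following estimates are uniform in the configuration, however close it is to a trivial one.

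\begin{lemma}\label{l:bounds}
Let $S=S(\varphi)$. Then
\begin{equation}\label{eq:b1}
\LL_a(\varphi)\le CS^2,\qquad|\QQ_a(\varphi)-\LL_a(\varphi)|\le C\delta S^2 .
\end{equation}
If $\kappa=0$, we have more precisely
\begin{equation}\label{eq:b2}
\LL_a(\varphi)\le\frac{CS^2}\Lambda,\qquad|\QQ_a(\varphi)-\LL_a(\varphi)|\le\frac{CS^2}\ell,\qquad\QQ_a(1)=\frac{2\pi}\ell\big(1+O(\eps^2)\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $\kappa\ne0$. We have $\eps\|f\|+\|\nabla_0(\chi\varphi)\|\le CS$. Taking $\eta=g$ in \eqref{eq:g} and using Lemma \ref{l:poin}, we get $\|\nabla_0g\|\le CS$, whence $\LL_a(\varphi)\le CS^2$. By \eqref{eq:energy}, $0\le\LL_a(\varphi)-\QQ_a(\varphi)\le(2\eps)^{2\mu}\LL_a(\varphi)$.

Let $\kappa=0$. By \eqref{eq:ell} and $\Lambda\geq\log2$, it suffices to prove \eqref{eq:b2}. The radial vector field
\[
Y(x)=x\int_0^1s\,\Delta\varphi(sx)\,ds,\qquad x\in D_{4\eps}\subset\R^2,
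\]
satisfies $\dive Y=\Delta\varphi$. Hence $\nabla\varphi=Y+\nabla^\perp\varphi^*$ for a smooth function $\varphi^*$ with $\varphi^*(0)=0$, where $\nabla^\perp=(-\partial_2,\partial_1)$. Moreover $|\varphi^*|+\eps|\nabla\varphi^*|\le CS$ in $D_{4\eps}$. We claim that
\begin{equation}\label{eq:conj}
(\nabla w,\nabla\eta)=-\big(\nabla^\perp(\chi\varphi^*),\nabla\eta\big)\quad\text{for all }\eta\in\DD_a .
\end{equation}
By \eqref{eq:g}, the left hand side equals $(f,\eta)-(\nabla(\chi\varphi),\nabla\eta)$. Thus both sides vanish if $\eta=0$ in $D_{3\eps/2}$, and we may assume that $\eta$ is supported in $D_{2\eps}$, where $\chi=1$. Then \eqref{eq:conj} reduces to $(\dive Y,\eta)+(Y,\nabla\eta)=0$. This follows by integrating by parts along rays, almost all of which avoid $\Gamma_a\setminus\{0\}$.

Next, $(\nabla^\perp\xi,\nabla\eta)=0$ for all $\xi,\eta\in\DD_a$. Indeed, by density we may take $e^{i\Theta_a}\xi$ and $e^{i\Theta_a}\eta$ smooth and compactly supported away from the poles, and there the two components of $\nabla_a$ commute.

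Let $\rho=1-K/\Lambda$. Then $\mean\rho=0$ and $\|\nabla\rho\|^2=2\pi/\Lambda$, so Lemma \ref{l:poin} gives
\begin{equation}\label{eq:rho}
\|\nabla(\rho\chi\varphi)\|+\|\nabla(\rho\chi\varphi^*)\|\le CS\Lambda^{-1/2}.
\end{equation}
Since $K\chi\varphi^*\in\DD_a$, we can replace $\chi\varphi^*$ by $\rho\chi\varphi^*$ in \eqref{eq:conj}. We then choose
\[
\eta=w+\rho\chi\varphi=g-\Lambda^{-1}K\chi\varphi\in\DD_a
\]
and obtain $\|\nabla\eta\|^2=(\nabla(\rho\chi\varphi)-\nabla^\perp(\rho\chi\varphi^*),\nabla\eta)$. By \eqref{eq:rho}, both $\|\nabla\eta\|$ and $\|\nabla w\|$ are at most $CS\Lambda^{-1/2}$. This is the first estimate in \eqref{eq:b2}.

Put $c=w(\infty)=\mean\eta-\mean{\rho\chi\varphi}$. From \eqref{eq:K}, \eqref{eq:mean} with $R=4\eps$, and \eqref{eq:rho}, we get $|c|\le CS$. Now
\[
\QQ_a(\varphi)-\LL_a(\varphi)=-\|\nabla w\|^2_{\C\setminus D_1}-\frac2\ell\operatorname{Re}\big(\bar c\,(\nabla w,\nabla G_a)_{D_1}\big)+\frac{|c|^2}{\ell^2}\|\nabla G_a\|^2_{D_1}.
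\]
The first term is $O(\eps^2S^2/\Lambda)$ by \eqref{eq:energy}, hence $O(S^2/\ell)$ by \eqref{eq:ell}. Since $w$ has constant circular means outside $D_{2\eps}$, we have $(\nabla w,\nabla G_a)_{D_1}=(\nabla w,\nabla K)_{D_1}=O(S)$. So the second term is $O(S^2/\ell)$, and by \eqref{eq:Genergy} so is the third.

Finally, for $\varphi=1$ we have $w=-1$ and $v=G_a/\ell-1$. The last estimate in \eqref{eq:b2} then follows from \eqref{eq:Genergy}.
\end{proof}

\begin{proposition}\label{p:cont}
Let $h$ be a finite linear combination of the $\psi_n$, with $\nabla_0h\not\equiv0$. Then $p\mapsto\LL_p(h)$ is continuous on $\{|p|=1\}$, and $\LL_p(h)>0$ if and only if $p$ has an effective pole different from $0$.
\end{proposition}

\begin{proof}
Let $p^n\to p$, and suppose first that $p$ is nontrivial. Let $g_n$ solve \eqref{eq:g} for $p^n$. Here $\eps=1$, so $f=H_0(\chi h)$ does not depend on $n$. By \eqref{eq:local}, the functions $u_n=e^{i\Theta_{p^n}}g_n$ are bounded in $L^2_{\rm loc}$, and $\nabla_{p^n}u_n$ is bounded in $L^2$. Away from the points $p_j$ the potentials converge locally uniformly. Along a subsequence we thus have $u_n\rightharpoonup u$ in $L^2_{\rm loc}$ and $\nabla_{p^n}u_n\rightharpoonup\nabla_pu$ in $L^2$.

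Since $\Theta_{p^n}\to\Theta_p$ almost everywhere, $g_n\rightharpoonup g:=e^{-i\Theta_p}u\in\DD_p$ and $\nabla_0g_n\rightharpoonup\nabla_0g$. Testing with $e^{-i\Theta_{p^n}}\xi$, where $\xi\in C_c^\infty(\C\setminus\{p_1,\dots,p_N\})$, shows that $g$ is the solution of \eqref{eq:g} for $p$. Hence the whole sequence converges weakly, and
\[
\LL_{p^n}(h)=(f,g_n)-2\operatorname{Re}(\nabla_0g_n,\nabla_0(\chi h))+\|\nabla_0(\chi h)\|^2\to\LL_p(h).
\]

If $p$ is trivial, then $\kappa=0$, and we may assume that the $p^n$ are nontrivial. By \eqref{eq:b2} it suffices to show that $\Lambda_{p^n}\to\infty$. There are Lipschitz functions $\xi$, with $\|\nabla\xi\|$ as small as we wish, which equal $1$ outside $D_{3/2}$ and vanish on small disks around the points $p_j$. For large $n$, each of these disks encloses an integer circulation of $A_{p^n}$. Hence $e^{i\Theta_{p^n}}$ extends from $\C\setminus D_{3/2}$ to a unimodular function $e_n$ on the complement of the disks, with $\nabla_{p^n}e_n=0$. Inserting $\eta=e^{-i\Theta_{p^n}}e_n\xi$ in \eqref{eq:K}, we find $\Lambda_{p^n}\ge2\pi/\|\nabla\xi\|^2$. This proves continuity.

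The jump of $\Theta_p$ across a ray is $2\pi$ times the total circulation of the poles lying further out on that ray. If no point $b\ne0$ is an effective pole, then $e^{i\Theta_p}$ has no jumps. So either $p$ is trivial or $w_p[h]=0$, and $\LL_p(h)=0$ in both cases. If there is an effective pole $b\neq0$, then $e^{i\Theta_p}$ jumps across some segment ending at $b$. Suppose that $\LL_p(h)=0$. Then $e^{i\Theta_p}\nabla_0h=\nabla_p(e^{i\Theta_p}(h+w))$ is continuous away from the poles, so $\nabla_0h=0$ on that segment. Since $e^{-i\kappa t}h$ is locally harmonic, this forces $\nabla_0h\equiv0$, a contradiction.
\end{proof}

\subsection{Computation of the constants}

Let $p$ be nontrivial, with effective poles $b_1,\dots,b_M$. Let $\sigma_l\in(0,1)$ be the fractional part of the total circulation at $b_l$. For a finite sum $h=\sum_{n\ne\kappa}c_n\psi_n$, write
\[
e^{-i\kappa t}h=F_++\overline{F_-},\qquad F_+=\sum_{n>\kappa}c_nz^{n-\kappa},\qquad F_-=\sum_{n<\kappa}\bar c_nz^{\kappa-n}.
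\]
Given polynomials $P_+$ and $P_-$, put
\begin{equation}\label{eq:Phi}
\Phi_+=P_+(z)\prod_l(z-b_l)^{-\sigma_l},\qquad\Phi_-=P_-(z)\prod_l(z-b_l)^{\sigma_l-1},
\end{equation}
with the same determination of $\arg(z-b_l)$ in both products. When these functions are compared with $F_\pm'$, we take $\arg(z-b_l)=t+\Arg(1-b_l/z)$. Then $|\Phi_\pm-F'_\pm|$ is single valued in $\C\setminus\Gamma_p$.

\begin{proposition}\label{p:explicit}
There is exactly one pair of polynomials $P_\pm$ such that
\begin{equation}\label{eq:periods}
\Phi_\pm-F_\pm'=o(|z|^{-1})\ \text{ as }z\to\infty,\qquad\int_{b_1}^{b_l}\big(\Phi_+\,dz+\overline{\Phi_-\,dz}\big)=0\quad\text{for }2\le l\le M .
\end{equation}
The integrals are taken in the plane slit along disjoint parallel half-lines issuing from the $b_l$. For this pair,
\begin{equation}\label{eq:Lexp}
\LL_p(h)=2\int_\C\big(|\Phi_+-F_+'|^2+|\Phi_--F_-'|^2\big).
\end{equation}
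\end{proposition}

Note that \eqref{eq:periods} is a finite linear system for the coefficients of $P_\pm$.

\begin{proof}
The limit profile $\Psi=e^{i\Theta_p}(h+w_p[h])$ solves $H_p\Psi=0$ in $\C$. Thus
\[
U=e^{-i\sum_j\kappa_j\arg(z-p_j)}\Psi
\]
is a multivalued harmonic function, which is multiplied by $e^{-2\pi i\sigma_l}$ after one turn around $b_l$. Define $P_\pm$ by \eqref{eq:Phi} with $\Phi_+=\partial_zU$ and $\Phi_-=\overline{\partial_{\bar z}U}$. These functions are single valued and holomorphic away from the points $p_j$. Their singularities are removable, because $|\nabla U|\in L^2_{\rm loc}$, while $|z|^{-1}$, $|z|^{-\sigma_l-1}$ and $|z|^{\sigma_l-2}$ are not square integrable near $0$.

In $\C\setminus\Gamma_p$ we have $e^{-i\kappa t}w=U-F_+-\overline{F_-}$, which gives \eqref{eq:Lexp}. Near infinity, $\Phi_\pm-F'_\pm$ is a real power of $z$ times a Laurent series. It is therefore square integrable there if and only if it is $o(|z|^{-1})$. This proves the first condition in \eqref{eq:periods}, and shows that $P_\pm$ are polynomials. Near $b_l$, the difference between $U$ and the primitive of $dU$ vanishing at $b_l$ is a constant with nontrivial monodromy, hence zero. So $U(b_l)=0$ for all $l$, which gives the second condition.

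Conversely, let \eqref{eq:periods} hold and put $U(z)=\int_{b_1}^z(\Phi_+dz+\overline{\Phi_-dz})$. This function vanishes at every $b_l$, so it has the monodromy described above. It therefore defines a solution $\Psi\in H^{1,p}_{\rm loc}(\C)$ of $H_p\Psi=0$, and $e^{-i\Theta_p}\Psi-h$ solves \eqref{eq:w}. Uniqueness for \eqref{eq:w} implies that of $P_\pm$.
\end{proof}

\begin{proposition}\label{p:cap}
Let $\kappa=0$, so that $\sigma=\sum_l\sigma_l$ is a positive integer. Then
\[
\log\frac1{\capa(p)}=\min_P\lim_{R\to\infty}\bigg(\frac1{2\pi}\int_{D_R}|P(z)|^2\prod_l|z-b_l|^{-2\sigma_l}-\log R\bigg),
\]
where $P$ ranges over the monic polynomials of degree $\sigma-1$.
\end{proposition}

\begin{proof}
Let $G=G_p$. As in the previous proof, $2\partial_zG=P_*\prod_l(z-b_l)^{-\sigma_l}$ with $P_*$ entire. Since $2\partial_zG=z^{-1}+O(|z|^{-2})$, the function $P_*$ is a monic polynomial of degree $\sigma-1$.

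Let $q=Q\prod_l(z-b_l)^{-\sigma_l}$, where $Q$ is a polynomial of degree at most $\sigma-2$. The product $G\bar q$ has no jumps and is $O(|z|^{-2}\log|z|)$ at infinity. By Stokes' formula, $\int_\C\bar q\,\partial_zG=\int_\C\partial_z(G\bar q)=0$. Hence $P_*$ is the minimizer. In the same way,
\[
\int_{D_R}\big(|\partial_zG|^2-|\partial_{\bar z}G|^2\big)=\frac1{2i}\int_{\partial D_R}\overline G\,dG\to0\quad\text{as }R\to\infty .
\]
In both computations the poles give no contribution, since $G$ is bounded near them and $0<\sigma_l<1$. Consequently $\|2\partial_zG\|^2_{D_R}=\|\nabla G\|^2_{D_R}+o(1)$, and \eqref{eq:Genergy} gives the formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:const}]
A rotation only changes the phases of the $c_n$, so we may take $p_1=1$.

(i) Write $\nu=j+s$, with $j$ a nonnegative integer and $s\in(0,1)$. We have $s=1-\kappa$ if $F_+\ne0$, and $s=\kappa$ if $F_-\ne0$. Let
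\[
q(z)=\sum_{l=0}^j\frac{\Gamma(s+l)}{\Gamma(s)\,l!}\,z^{j-l},\qquad F(z)=(z-1)^sq(z),\qquad W(z)=F(z)-z^\nu .
\]
Since $q$ is the polynomial part of $z^j(1-1/z)^{-s}$, we have $W=O(|z|^{s-1})$ and $W'=O(|z|^{s-2})$ at infinity. Thus \eqref{eq:periods} is solved by replacing $(z^\nu)'$ with $F'$ in $F_\pm'$, and $\LL_p(h)=2\|W'\|^2\sum|c_n|^2$.

The function $(z-1)^{1-s}(zF'-\nu F)=(z-1)^{1-s}(zW'-\nu W)$ is a bounded polynomial. It is therefore equal to its value at $1$, which is $d=sq(1)=\Gamma(\nu+1)/(\Gamma(s)\,j!)$. For $y(x)=(1-x)^sq(x)$, $0<x<1$, this identity reads
\[
\nu y-xy'=d\,(1-x)^{s-1}.
\]
We now apply Stokes' formula $\|W'\|^2=\frac1{2i}\oint\overline W\,dW$ in $\C\setminus(-\infty,1]$. The points $0$, $1$ and $\infty$ give no contribution. The two sides of $(-\infty,0)$ cancel, because the boundary values of $W$ there differ by a constant factor of modulus one. On the upper and lower sides of $(0,1)$ we have $W=e^{\pm i\pi s}y-x^\nu$. Therefore
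\begin{align*}
\|W'\|^2&=\sin(\pi s)\int_0^1x^{\nu-1}(\nu y-xy')\,dx=d\sin(\pi s)\frac{\Gamma(\nu)\Gamma(s)}{\Gamma(\nu+s)}\\
&=\frac{\sin(\pi s)\,\Gamma(\nu)\,\Gamma(\nu+1)}{\Gamma(\nu+s)\,\Gamma(\nu+1-s)} .
\end{align*}
This expression is invariant under $s\mapsto1-s$, which proves (i).

(ii) We use elliptic coordinates, as in \cite{AFHL,FNOS}. Write $z=\frac12(\xi+\xi^{-1})$ with $|\xi|>1$, and let
\[
F=2^{-\nu}\sum_{0\le l<\nu/2}\binom\nu l\big(\xi^{\nu-2l}-\xi^{2l-\nu}\big).
\]
Then $F$ is $\sqrt{z^2-1}$ times a polynomial, so it vanishes at $\pm1$. Moreover,
\[
F-z^\nu=\text{const}-2^{1-\nu}\sum_{0\le l<\nu/2}\binom\nu l\xi^{2l-\nu}.
\]
Again \eqref{eq:periods} is solved by replacing $(z^\nu)'$ with $F'$. By conformal invariance,
\[
\LL_p(h)=2\pi\,4^{1-\nu}\sum_{0\le l<\nu/2}(\nu-2l)\binom\nu l^2\ \sum_n|c_n|^2 .
\]
The first sum telescopes, since $(\nu-2l)\binom\nu l^2=\nu\binom{\nu-1}l^2-\nu\binom{\nu-1}{l-1}^2$.
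\end{proof}

\section{Rate of convergence of the eigenfunctions}\label{sec:rate}

\subsection{Proof of Theorem \ref{t:unif}}

Let $\widetilde H=e^{-i\Theta_a}H_ae^{i\Theta_a}$ be the self-adjoint operator in $L^2(\Omega)$ defined by the form $\|\nabla_0\cdot\|^2$ on $X_a$. By the diamagnetic inequality, it is bounded below by the first Dirichlet eigenvalue of $-\Delta$ in $\Omega$. Fix an open interval around $\lambda_0$ whose closure contains no other eigenvalue of $(E_0)$, and let $\Pi$ be the corresponding spectral projection of $\widetilde H$. By Lemma \ref{l:spec}, for small $a$ the rank of $\Pi$ is $m$, and
\[
T_a\varphi=e^{i\Theta_a}\Pi\varphi,\qquad\EE_a(\varphi)=\|\nabla_0(\Pi\varphi-\varphi)\|^2 .
\]
Fix $\varphi\in\VV_0$, and let $v$ and $\QQ=\QQ_a(\varphi)$ be as in \eqref{eq:Q}. Since $\VV_0$ has finite dimension, \eqref{eq:b1} gives $\QQ\le C\|\varphi\|^2$.

\medskip\noindent\emph{Step 1: an approximate eigenfunction.}
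By \eqref{eq:w} and \eqref{eq:G}, the function $u=\varphi+\zeta v$ belongs to the domain of $\widetilde H$, and
\[
(\widetilde H-\lambda_0)u=-\lambda_0\zeta v-2\nabla\zeta\cdot\nabla_0v-v\Delta\zeta .
\]
Since $v$ has the form \eqref{eq:series}, Lemma \ref{l:ext}(i) yields
\begin{equation}\label{eq:quasi}
\|(\widetilde H-\lambda_0)u\|^2+\|\zeta v\|^2\le C\delta\QQ,\qquad\|\nabla_0(\zeta v)\|^2=(1+O(\delta))\QQ .
\end{equation}
Write
\[
e:=\Pi\varphi-\varphi=\zeta v+\varrho,\qquad\varrho=-(I-\Pi)u-\Pi(\zeta v).
\]
By the spectral theorem, $\|\widetilde H(I-\Pi)u\|\le C\|(\widetilde H-\lambda_0)u\|$ and $\|\widetilde H\Pi\|\le C$. Hence
\begin{equation}\label{eq:rem}
\|\varrho\|^2+\|\nabla_0\varrho\|^2\le C\|\widetilde H\varrho\|^2\le C\delta\QQ .
\end{equation}
In particular $\|e\|^2\le C\delta\QQ\le C\delta\|\varphi\|^2$. This is the $L^2$ bound in \eqref{eq:unif}. It also shows that $T_a$ is injective for small $a$, hence an isomorphism.

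\medskip\noindent\emph{Step 2: the energy.}
Let $y_1\in X_a$ be such that $\nabla_0y_1$ is the orthogonal projection of $\nabla_0(\zeta v)$ onto the closed subspace $\nabla_0X_a$ of $L^2(\Omega,\C^2)$. The function $y=\zeta v-y_1$ satisfies the hypotheses of Lemma \ref{l:ext}(ii), and $\|\nabla_0y\|\le\|\nabla_0(\zeta v)\|$. Thus $\|y\|^2\le C\delta\QQ$, and then $\|y_1\|^2\le C\delta\QQ$ by \eqref{eq:quasi}. Since $\varrho$ lies in the domain of $\widetilde H$,
\[
|(\nabla_0(\zeta v),\nabla_0\varrho)|=|(\nabla_0y_1,\nabla_0\varrho)|=|(y_1,\widetilde H\varrho)|\le C\delta\QQ .
\]
Together with \eqref{eq:quasi} and \eqref{eq:rem}, this gives $\|\nabla_0e\|^2=(1+O(\delta))\QQ$ and proves \eqref{eq:unif}.

If $\|\varphi\|=1$, then $\|\Pi\varphi\|^2=1-\|e\|^2=1-O(\delta\QQ)$. Normalization therefore changes $\Pi\varphi$ by $O(\delta\QQ)=O(\delta\QQ^{1/2})$, both in $L^2$ and in the energy norm. This preserves \eqref{eq:unif}.

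\medskip\noindent\emph{Step 3: comparison with the other limit eigenfunctions.}
Let $\psi\in\VV_0$. Since $(1-\chi)e\in H^{1,0}_0(\Omega)$,
\[
(\nabla_0e,\nabla_0\psi)=(\nabla_0(\chi e),\nabla_0\psi)+\lambda_0((1-\chi)e,\psi).
\]
If $\kappa\ne0$, Lemma \ref{l:poin} gives $\|\nabla_0(\chi e)\|^2\le C\QQ$, while $\|\nabla_0\psi\|^2_{D_{4\eps}}\le C\eps^{2\mu}\|\psi\|^2$ by \eqref{eq:lead}. If $\kappa=0$, Lemma \ref{l:poin} and \eqref{eq:mean} give $\|\nabla(\chi e)\|^2\le C|\log\eps|\QQ$, while $\|\nabla\psi\|^2_{D_{4\eps}}\le C\eps^2\|\psi\|^2$. In both cases
\[
|(\nabla_0e,\nabla_0\psi)|\le C(\delta\QQ)^{1/2}\|\psi\|\le C\delta^{1/2}\big(\QQ+\lambda_0\|\psi\|^2\big).
\]
The left hand side of \eqref{eq:pyth} is $\|\nabla_0(e+\psi)\|^2$ with $\psi=\varphi-\phi$. Expanding the square and using $\|\nabla_0\psi\|^2=\lambda_0\|\psi\|^2$, we obtain \eqref{eq:pyth}. \qed

\subsection{Proofs of Theorem \ref{t:main} and Corollary \ref{c:mult}}

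\begin{proof}[Proof of Theorem \ref{t:main}]
By \eqref{eq:unif} we may replace $\EE_a$ with $\QQ_a$, whose square root is a seminorm on the space of data. From \eqref{eq:lead} and $H_0(\varphi-h)=\lambda_0\varphi$ we obtain
\[
S(h)=O(\eps^\nu),\qquad S(\varphi-h)=O(\eps^{\nu+\gamma}).
\]

(i) By \eqref{eq:b1} and \eqref{eq:scal},
\[
\QQ_a(h)=\eps^{2\nu}\big(\LL_{a/\eps}(h)+O(\delta)\big)=O(\eps^{2\nu}),\qquad\QQ_a(\varphi-h)=O(\eps^{2\nu+2\gamma}).
\]
Hence $\eps^{-2\nu}\QQ_a(\varphi)=\LL_{a/\eps}(h)+O(\delta+\eps^\gamma)$. The properties of $\LL_p(h)$ are given by Proposition \ref{p:cont}.

(ii) Here $\kappa=0$, $\gamma=1$ and $h=\varphi(0)$. By \eqref{eq:b2} and \eqref{eq:ell},
\[
\QQ_a(h)=\frac{2\pi|\varphi(0)|^2}\ell\big(1+O(\eps^2)\big),\qquad\QQ_a(\varphi-h)\le\frac{C\eps^2}\Lambda\le\frac{C\eps^2|\log\eps|}\ell .
\]
Since $\eps|\log\eps|^{1/2}=O(\delta)$, the claim follows.
\end{proof}

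\begin{proof}[Proof of Corollary \ref{c:mult}]
Fix $\tau\in\C^m$ and let $\varphi=\sum_l\tau_l\varphi_l/s_l$. As above, $\QQ_a(\varphi_l-h_l)=o(s_l^2)$. In computing the limit of $\QQ_a(\varphi)$ we may thus replace each $\varphi_l$ by $h_l$. The function $H=\sum_{\nu_l>0}\tau_lh_l/s_l$ satisfies $S(H)\le C$. By \eqref{eq:b1}, \eqref{eq:scal} and Proposition \ref{p:cont},
\[
\QQ_a(H)\to\LL_p\Big(\sum_{\nu_l>0}\tau_lh_l\Big).
\]
Only $\nu_1$ can vanish, and in that case $\kappa=0$ and $h_1=\varphi_1(0)$. Since $p$ is nontrivial, $\ell=|\log\eps|+O(1)$, so $\QQ_a(1)/s_1^2\to2\pi$. As $\LL_a(\cdot,1)=0$, polarization of \eqref{eq:b1} gives $\QQ_a(H,1)=O(\delta)=o(s_1)$. In all cases we conclude from \eqref{eq:unif} that
\[
\EE_a(\varphi)\to\LL_p\Big(\sum_l\tau_lh_l\Big)+2\pi\Big|\sum_l\tau_l\varphi_l(0)\Big|^2 .
\]
For $\tau\ne0$ this limit is positive, by Proposition \ref{p:cont} and the linear independence of the $h_l$. The convergence of the matrix follows by polarization. Hence $\EE_a(\sum_l\tau_l\varphi_l)$ is comparable to $\sum_ls_l^2|\tau_l|^2$, uniformly in $\tau$, and the min-max principle gives the last assertion.
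\end{proof}

\end{document}
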